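\documentclass[aps,prx,onecolumn]{revtex4-2}
\usepackage{amsmath}
\usepackage{amssymb}
\newcommand{\av}[1]{\langle #1 \rangle}
\newcommand{\vp}{\varphi}

\begin{document}
\title{Existence domain and self-propulsion of chimera solitons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Phase oscillators coupled through a diffusive field with relaxation time $\tau$ are known, from numerics and first-order perturbation theory, to form chimera solitons. At a finite density $\rho$ these move with a speed proportional to $1/\rho$. We prove that chimera solitons exist on a stable asynchronous background for every $\tau>0$. For $\tau\le1/2$ and oscillator frequency $\omega\ge0$ we enclose the border of existence between two explicit curves that differ by a factor $6/7$. We also show that solitons occur at some phase shift if and only if $\omega<2(1-\ln2)$. We then prove that a slowly translated soliton field orders the phases behind it, and derive the drag on the soliton asymptotically. If pair correlations are neglected, the disordered medium ahead pulls with the force $(2\ln2-1)/(4\rho)$. The resulting velocity law has no fitting parameters. It gives $\rho V$ between $0.21$ and $0.24$ where the published value is $0.17$.
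\end{abstract}
\maketitle

\section{Introduction}

In a chimera, identical oscillators split into a synchronous and an asynchronous domain. Since the works of Kuramoto and Battogtokh (KB)~\cite{KB} and of Abrams and Strogatz~\cite{AS}, the theory of such patterns has been developed mostly on a ring, where the size of the system confines the synchronous domain (see the review~\cite{Om18}).

A chimera soliton has to confine itself in an infinite asynchronous medium. Smirnov, Osipov, and Pikovsky~\cite{SOP} reduced the search for stationary profiles to a third-order system. At neutral coupling they found a degenerate soliton that is synchronous at one point. Smirnov \textit{et al.}~\cite{S} then took the relaxation time of the coupling field into account. They obtained solitons with a finite synchronous core by numerical shooting and by a first-order expansion, and found them stable in simulations. They also discovered that on a lattice of density $\rho$ a soliton moves, with the fitted speed $V=0.17/\rho$. They attributed this tentatively to synchronization by common noise, and left the persistence of the motion as an open problem.

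Related studies treat the homogeneous states of this medium~\cite{B22} and the numerical continuation of chimeras coupled through an auxiliary field~\cite{L23}. Other kinds of motion have been described as well: Brownian wandering~\cite{OWM}, drift due to advection~\cite{SP}, and the response to weak external forcing~\cite{MN}. We know of no existence proof for solitons with a finite core, and of no formula for their speed.

In this paper we address both questions. The main result is a theorem that locates the solitons in parameter space, without a perturbation expansion or numerical integration. It covers all three pairs $(\omega,\tau)$ for which soliton branches were computed in Ref.~\cite{S}. For the motility we obtain a mechanism and an explicit velocity. That formula is not a theorem: it rests on an asymptotic expansion and on a closure that we state explicitly.

Section~\ref{sec:bm} recalls the model, and Sec.~\ref{sec:hs} gives the stability condition for the background. The theorem is formulated and proved in Sec.~\ref{sec:sol}. Motility is treated in Sec.~\ref{sec:mot}, and Sec.~\ref{sec:con} summarizes the results and the open problems.

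\section{Basic model}
\label{sec:bm}

We use the dimensionless model of Ref.~\cite{S}. Oscillators at the points $x_j=j/\rho$ interact through a complex field $H$:
\begin{equation}
\dot\vp_j=\omega+\text{Im}\big(H(x_j,t)e^{-i\alpha-i\vp_j}\big),\qquad
\tau\partial_tH=\partial_{xx}H-H+\frac1\rho\sum_j\delta(x-x_j)e^{i\vp_j}.
\label{eq:lat}
\end{equation}
For $\rho\to\infty$ the Ott--Antonsen reduction~\cite{OA,L09} gives, for the local order parameter $Z$,
\begin{equation}
\partial_tZ=i\omega Z+\tfrac12\big(e^{-i\alpha}H-e^{i\alpha}H^*Z^2\big),\qquad
\tau\partial_tH=\partial_{xx}H-H+Z.
\label{eq:oa}
\end{equation}
Throughout the paper
\[
\alpha=\pi/2+\beta,\qquad 0<\beta<\pi/2,\qquad b=\tan\beta .
\]

\section{Asynchronous state and its stability}
\label{sec:hs}

The homogeneous states are analyzed in Refs.~\cite{S,B22}. We need only the condition under which all Fourier modes on top of $Z=H=0$ decay. A mode $\exp[iqx+(i\omega+\lambda)t]$ obeys
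\[
2\lambda(\tau\lambda+K+i\tau\omega)=e^{-i\alpha},\qquad K=1+q^2 .
\]
Both roots of $\lambda^2+A\lambda+B$ lie in the left half-plane if and only if $\text{Re}A>0$ and $\text{Re}A\,\text{Re}(AB^*)>(\text{Im}B)^2$. Here this means $Kb>\tau[\cos\beta/(2K)-\omega]$. The most restrictive case is $K=1$. Thus the background is linearly stable exactly when
\begin{equation}
b>\tau\big(\tfrac12\cos\beta-\omega\big).
\label{eq:stab}
\end{equation}

\section{Solitary chimera}
\label{sec:sol}

\subsection{Equations for the profile}

Substitution of $(Z,H)=(z(x),h(x))e^{i(\omega-\nu)t}$ in Eqs.~\eqref{eq:oa} gives
\begin{equation}
h_{xx}=(1-i\mu)h-z,\qquad h^*z=e^{-i\beta}\big(\nu-\sqrt{\nu^2-r^2}\big),
\label{eq:h}
\end{equation}
where $r=|h|$ and $\mu=\tau(\nu-\omega)$. For $r<|\nu|$ the root has the sign of $\nu$, so that $|z|<1$. For $r>|\nu|$ it equals $i\sqrt{r^2-\nu^2}$, which selects the stable locked phase.

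By a \emph{soliton} we mean an even solution with $h,h_x\in L^2(\mathbb R)$ and $r_x<0$ for $x>0$. It is a \emph{chimera soliton} if $r(0)>|\nu|$, and the interval where $r>|\nu|$ is its core. Every soliton has $\nu>0$. Indeed, $\int(|h_x|^2+|h|^2)dx=\int\text{Re}(h^*z)dx$, while $\text{Re}(h^*z)\le0$ if $\nu\le0$.

We set $\nu=n\cos\beta$, $h=\nu u$, $x=\sqrt n\,y$, and $s=|u|^2$. In this section primes denote derivatives in $y$. Then
\begin{equation}
u''=\big[n-im-(1-ib)G(s)\big]u,\qquad m=n\mu(n),\qquad \mu(n)=\tau(n\cos\beta-\omega).
\label{eq:u}
\end{equation}
Writing $(1-ib)G=f-ig$, we have
\begin{align*}
s\le1:&\quad G=\frac1{1+w},\quad f=G,\quad g=bG,\quad w=\sqrt{1-s};\\
s\ge1:&\quad G=\frac{1-i\sigma}s,\quad f=\frac{1-b\sigma}s,\quad g=\frac{b+\sigma}s,\quad \sigma=\sqrt{s-1}.
\end{align*}
We put $\sigma=0$ for $s<1$. Multiplying Eq.~\eqref{eq:u} by $(1+ib)u^*$, integrating, and taking the imaginary part, we get an exact balance for any soliton:
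\begin{equation}
E\int s\,dy=b\int|u'|^2dy+(1+b^2)\int\sigma\,dy,\qquad E=m-bn .
\label{eq:bal}
\end{equation}

On the left flank we write $u'/u=p-ik$, as is customary for the Ginzburg--Landau equation~\cite{vSH}. This gives
\begin{equation}
s'=2ps,\qquad p'=n-f-p^2+k^2,\qquad k'=m-g-2pk .
\label{eq:sys}
\end{equation}
While $p>0$, one can take $s$ as the independent variable. Let $\av{\cdot}_s$ denote the mean over $[0,s]$ with respect to this variable. For a solution that decays at $y\to-\infty$, Eqs.~\eqref{eq:sys} integrate to
\begin{equation}
p^2=\av{n-f+k^2}_s,\qquad k=\Big\langle\frac{m-g}{2p}\Big\rangle_s .
\label{eq:int}
\end{equation}
A special role is played by the frequency of the one-point soliton of Ref.~\cite{SOP},
\[
n_*=\av{G}_1=2(1-\ln2)=0.6137\ldots
\]

Suppose that $p$ has its first zero at $s=a$. At that point $p'\le0$ and $n\le\av f_a$. If $a\le1$, then $n\le n_*$ because $G$ increases. If $a>1$, the bound $f\le1/s$ in the core gives
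\begin{equation}
n\le f(a)\le\frac1a,\qquad n\le\frac{n_*+\ln a}{a}\le\frac e4<0.68 .
\label{eq:top}
\end{equation}
Since $f$ decreases in the core as long as it is positive, $f\ge n$ on the whole interval $[1,a]$.

\subsection{Domain of existence}

The main result is expressed through the single combination
\[
\mu_*=\tau(n_*\cos\beta-\omega).
\]

\medskip\noindent
\textbf{Theorem.} \textit{Let $0\le\tau\le1/2$.}

\textit{(i) If $\omega\ge0$ and}
\begin{equation}
\tau\big(\tfrac12\cos\beta-\omega\big)<\tan\beta\le\tfrac67\mu_* ,
\label{eq:win}
\end{equation}
\textit{then Eqs.~\eqref{eq:oa} have an exponentially localized chimera soliton on a linearly stable background. Its frequency satisfies $0.6<\nu/\cos\beta\le e/4$.}

\textit{(ii) If $\tan\beta\ge\mu_*$, there is no soliton, with or without a core.}
\medskip

The proof occupies Secs.~\ref{sec:ref}--\ref{sec:no}. We first list four consequences.

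(a) \textit{For $0<\tau\le1/2$ and $\omega\ge0$, a chimera soliton on a stable background exists for some $\beta$ if and only if}
\begin{equation}
\omega<2(1-\ln2).
\label{eq:thr}
\end{equation}
For $\omega\ge n_*$ we have $\mu_*<0$, and (ii) applies. For $1/2\le\omega<n_*$, all small $\beta$ satisfy \eqref{eq:win}. For $0\le\omega<1/2$, at the border of \eqref{eq:stab} we have $\mu_*/b\ge2n_*>7/6$. So \eqref{eq:win} holds in an interval of $\beta$ adjacent to this border.

(b) \textit{Chimera solitons on a stable background exist for every $\tau>0$, with suitable $\omega$ and $\beta$.} For $\tau>1/2$, take a soliton found at $\tau=1/2$, keep its $\beta$, $\nu$, and $\mu$, and set $\omega=\nu-\mu/\tau$. Equations~\eqref{eq:h} do not change. The right-hand side of \eqref{eq:stab} equals $\mu-\tau(n-\frac12)\cos\beta$ and decreases with $\tau$.

(c) In the KB limit $\tau=0$ there are no solitons for $0<\beta<\pi/2$, by (ii). A finite relaxation time is therefore necessary.

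(d) For the principal example of Ref.~\cite{S}, $\tau=0.5$ and $\omega=0.25$, chimera solitons exist for $1.694\le\alpha\le1.722$. There are none for $1.747\le\alpha<\pi$. The homogeneous states are bistable up to $\alpha\approx1.90$~\cite{S}, so most of the bistability range contains no solitons.

\subsection{Reference profile}
\label{sec:ref}

We compare all trajectories with the one-point soliton, for which $p^2=p_*^2\equiv n_*-\av G_s$. From $\int_s^1G\,ds=w^2\int_0^12v\,dv/(1+wv)$ one finds
\[
p_*=C_*(w)\frac{w}{1+w},\qquad C_*^2(w)=\int_0^1\frac{2v^2}{1+v}\,\frac{1+w}{1+wv}\,dv .
\]
The function $C_*^2$ increases from $1-n_*$ at $w=0$ to $4n_*-2$ at $w=1$, whereas $p_*^2/w^2$ decreases to $n_*-\frac12$. Hence
\begin{equation}
0.6215<C_*<0.6745,\qquad p_*^2\ge0.1137\,w^2 .
\label{eq:C}
\end{equation}
Integration with $|ds|=2w\,dw$ yields
\begin{equation}
4.44<I\equiv\int_0^1\frac{ds}{p_*}<4.83,\qquad 0.240<J\equiv\int_0^1p_*\,ds<0.261 .
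\label{eq:IJ}
\end{equation}

We also need a bound on the phase gradient $k$. For $s<1$,
\[
m-g=\frac w{1+w}\Big[(2m-b)+(m-b)\frac{1-w}w\Big],\qquad
\Big\langle\frac{1-w}w\Big\rangle_s=\frac{1-w}{1+w}\le1 .
\]
Let $p\ge Cw/(1+w)$ with a constant $C>0$, and let $m\ge2b/3$. Equation~\eqref{eq:int} then gives $-\frac12(b-m)_+\le Ck\le m-\frac b2+\frac12(m-b)_+$, where $(\cdot)_+$ is the positive part. Since $\frac12(b-m)\le m-\frac b2$, we obtain on $[0,1]$
\begin{equation}
|k|\le M(m)/C,\qquad M(m)=\max\big(m-\tfrac12b,\ \tfrac32m-b\big).
\label{eq:k}
\end{equation}

\subsection{Construction of a chimera soliton}

We prove (i) by shooting in $n$. For $n>1/2$, system \eqref{eq:sys} has an equilibrium with $s=0$, $p>0$, and $(p-ik)^2=n-\frac12-i(m-\frac b2)$. Its eigenvalues are $2p$ and $-2(p\pm ik)$. Exactly one trajectory $\Gamma_n$ leaves it into $s>0$.

As long as $p>0$, this trajectory is unique and depends continuously on $n$. This remains true across $s=1$, because the equations for $p(s)$ and $k(s)$ are continuous in $s$ and smooth in $p,k,n$. We look for a value of $n$ at which $p$ and $k$ vanish together at some $s>1$.

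Put $\Delta=\mu_*-b$. The assumptions imply
\begin{equation}
b/6\le\Delta<0.0569,\qquad b<0.2631,\qquad \mu(n)<b+\tfrac12\big(n-\tfrac12\big)\quad\text{for }n>\tfrac12 .
\label{eq:par}
\end{equation}
Let $M_*=M(n_*\mu_*)$ and $\kappa=1.75M_*$. Since $M_*\le\max(0.1138b+0.6138\Delta,\ 0.921\Delta)$, we have
\[
M_*<0.065,\qquad M_*<1.3\Delta,\qquad \kappa^2<0.013,\qquad \kappa^2<0.26\Delta .
\]
For $n_*-\kappa^2\le n\le n_*$ it follows that $n>0.6$ and $\mu\ge\mu_*-\kappa^2/2>b+0.87\Delta\ge1.145b$. In this range, therefore,
\begin{equation}
0.687\,b<m\le n_*\mu_* .
\label{eq:m}
\end{equation}

\textit{Step 1: reaching the core.} For $s\le1$, Eq.~\eqref{eq:int} reads
\begin{equation}
p^2=n-n_*+p_*^2+\av{k^2}_s .
\label{eq:A}
\end{equation}
If $n\ge n_*$, then $p\ge p_*$, and \eqref{eq:k} holds with $C=0.6215$. Moreover $p(1)>0$, because $k(0)>0$. So $\Gamma_n$ enters the core.

Now we decrease $n$. Let $S$ be the set of $n\in(n_*-\kappa^2,n_*]$ for which $p>0$ and $|k|<\kappa$ on $[0,1]$. It is relatively open and contains $n_*$. Denote its component containing $n_*$ by $(n_1,n_*]$.

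The difference $\av{k^2}_s-\av{k^2}_1$ equals $w^2$ times the difference between the means of $k^2$ over $[0,s]$ and over $[s,1]$. For $n\in S$ its modulus is at most $\kappa^2w^2\le0.115p_*^2$, by \eqref{eq:C}. Subtracting from Eq.~\eqref{eq:A} its value at $s=1$, we get
\begin{equation}
0.885\,p_*^2\le p^2(s)-p^2(1)\le1.115\,p_*^2 .
\label{eq:B}
\end{equation}
Thus \eqref{eq:k} applies with $C=0.584$, and the assumed bound improves to $|k|<1.72M_*$. Equation~\eqref{eq:A} at $s=1$ then gives $n_1\ge n_*-(1.72M_*)^2>n_*-\kappa^2$.

If $p(1)$ stayed away from zero along a sequence $n\downarrow n_1$, these uniform bounds would put $n_1$ in $S$, which is impossible. Hence $p(1)\to0$ as $n\downarrow n_1$. By \eqref{eq:B}, the limiting trajectory has $p=C(w)w/(1+w)$ with $0.584<C(w)<0.713$. Dominated convergence in Eq.~\eqref{eq:int} and the bound \eqref{eq:m} give
\begin{equation}
\lim_{n\downarrow n_1}k(1)=\int_0^1\frac{(\frac32m-b)+m(w-\frac12)}{C(w)}\,dw
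\ge\frac{\frac32m-b}{0.713}-\frac m8\Big(\frac1{0.584}-\frac1{0.713}\Big)
>\frac{1.47m-b}{0.713}>0 .
\label{eq:k1}
\end{equation}
For $n$ slightly above $n_1$, the trajectory therefore enters the core with arbitrarily small $p$, with $k$ bounded below by a positive constant, and with $p'\le n-1+\kappa^2<-0.37$. It follows that $p$ vanishes shortly afterwards, while $k$ is still positive.

\textit{Step 2: motion inside the core.} Let $n_1<n\le e/4$. From \eqref{eq:par} we have $m<0.68b+0.0612$ and $M(m)<0.109$. Step~1 and Eq.~\eqref{eq:A} then give
\[
|k(1)|<0.18,\qquad 0<p(1)<0.32 .
\]
Consider an arc of $\Gamma_n$ that starts at $s=1$ and on which $p\ge0$, $k\ge0$, and $f\ge n$. On this arc $g$ increases with $s$, because $dg/d\sigma=(2f-1)/s>0$. So the inequality $g\le m$ can hold only on an initial part of the arc.

On that part $\sigma<0.07$, since $(b+0.07)/1.0049>m$, and consequently $f>0.976$. As long as $k\le0.3$, Eqs.~\eqref{eq:sys} give $p'<-0.2$. This can last for a $y$-interval of length at most $1.6$. Meanwhile $k'\le m-b<0.0612$, so $k<0.18+1.6\times0.0612<0.3$. The restriction on $k$ is thus never reached, and
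\begin{equation}
p'<-0.2\quad\text{wherever }g\le m\text{ on the arc.}
\label{eq:core}
\end{equation}

\textit{Step 3: an open set of trajectories.} Let $U$ be the set of $n>n_1$ for which $p$ has a first zero and $k>0$ at this zero. The zero lies at some $a>1$. By Step~1, $U$ contains an interval adjacent to $n_1$. By \eqref{eq:top}, $U\subset(n_1,e/4]$.

For $n\in U$ we have $f\ge n$ on $[1,a]$, so $g$ increases on all of $[0,a]$. By Eq.~\eqref{eq:int}, $sk$ rises from zero and afterwards can only fall. Being positive at $a$, it is positive on $(0,a]$, and Step~2 applies.

The zero of $p$ is simple. If $g(a)\le m$, this follows from \eqref{eq:core}. If $g(a)>m$ and $p=p'=0$, then $p''=2k(m-g)<0$. This would make $p$ negative just before its first zero, which is absurd. Simple zeros persist under small changes of $n$, so $U$ is open.

\textit{Step 4: the soliton.} Let $n_c\le e/4$ be the right end of the component of $U$ adjacent to $n_1$. Then $n_c\notin U$. By continuity from the left, $\Gamma_{n_c}$ satisfies $k\ge0$ and $f\ge n_c$ in the core for as long as $p>0$. The trajectory stays bounded there: $s\le1/n_c$, $k<0.3$ by Step~2 (it decreases once $g>m$), and $p$ is bounded by Eq.~\eqref{eq:int}.

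Suppose that $p>0$ forever. By \eqref{eq:core}, $g-m$ becomes positive at a finite $y$, and it keeps increasing. Then $(sk)'=s(m-g)$ drives $k$ below zero, a contradiction.

Hence $p$ has a first zero, at some $a>1$, and $k\ge0$ there. Since $n_c\notin U$, we conclude that $k=0$, i.e., $u'=0$ at this point. Even reflection about it gives a chimera soliton. Its tails decay exponentially, because $p$ has a positive limit at $y\to-\infty$. This proves (i).

\subsection{Absence of solitons}
\label{sec:no}

Assume that $b\ge\mu_*$ and that a soliton with $\max s=a$ exists. Equation~\eqref{eq:bal} gives
\[
0<E=n(\mu-b)\le n\tau(n-n_*).
\]
Thus $\tau>0$, $n>n_*$, and $d\equiv a-1>0$. By \eqref{eq:top}, $n<0.68$ and $a<1.63$. In the core $f-n\le1-n_*<0.387$, so $n\le\av f_a$ implies $n-n_*<0.387d$. Consequently
\begin{equation}
E\le0.34(n-n_*),\qquad E<0.132\,d,\qquad E<0.023 .
\label{eq:E}
\end{equation}
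With $dy=ds/(2ps)$, the balance \eqref{eq:bal} requires
\begin{equation}
\int_0^a\Big(\frac\sigma s-E\Big)\frac{ds}p<0 .
\label{eq:neg}
\end{equation}

The integrand is negative on $[0,1]$, where $p\ge p_*$. It is also negative on a part of the core, in which $s-1<2.7E^2$. There Eq.~\eqref{eq:int} gives $sp^2\ge n-n_*-0.387(s-1)$, so $p^2>E$. The total negative contribution is therefore at most
\[
E\,(I+2.7E^{3/2})<4.84E<0.64\,d
\]
in modulus.

On the other hand, in the core $sp^2=\int_s^a(f-n-k^2)ds\le0.387(a-s)$. The positive contribution is therefore at least
\[
\frac1{0.623}\int_1^a\frac{\sigma/\sqrt a-E\sqrt a}{\sqrt{a-s}}\,ds
=\frac1{0.623}\Big(\frac{\pi d}{2\sqrt a}-2E\sqrt{ad}\Big)>1.5\,d .
\]
This contradicts \eqref{eq:neg} and completes the proof of the theorem.

\section{Finite-density-induced motility}
\label{sec:mot}

Consider a moving field $H=h(\xi)e^{i(\omega-\nu)t}$, with $\xi=x-Vt$, $V>0$, and $h=re^{i\theta}$. From now on primes denote derivatives in $\xi$. Writing the phase of an oscillator as $\vp=(\omega-\nu)t+\theta-\beta+\psi$, we obtain from Eq.~\eqref{eq:lat}
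\begin{equation}
\dot\psi=\nu+V\theta'-r\cos\psi .
\label{eq:psi}
\end{equation}
The oscillator is captured at the front edge $\xi=\ell$ of the core and released at the rear edge $\xi=-\ell$. Its local rotation frequency is $\Omega=\text{Re}\sqrt{\nu^2-r^2}$.

\subsection{Ordered wake}

The passage through the core erases the initial phase. A smooth phase profile behind a moving synchronous domain was observed in Ref.~\cite{SP} for advective coupling. For a prescribed soliton field the effect can be proved.

\medskip\noindent
\textbf{Proposition.} \textit{Let $h$ be a chimera soliton given by the theorem, and let $\vp^\pm=\lim_{t\to\pm\infty}(\vp-\omega t)$ for the oscillator at $x$. There is $c>0$ such that, for every small $V$, there are constants $\chi^\pm$ independent of $x$ with}
\[
|\vp^++\nu x/V-\chi^+|\le e^{-c/V}\quad\text{\textit{whenever}}\quad|\vp^-+\nu x/V-\chi^-|\ge e^{-c/V}.
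\]
\textit{Distances are taken modulo $2\pi$.}
\medskip

To prove this, note that $\chi=\vp-\omega t+\nu x/V$, as a function of $t-x/V$, obeys an equation that does not contain $x$. The passage is therefore described by one circle map for all oscillators. It is a M\"obius map~\cite{MMS}, so its derivative has the form $(1-|A|^2)/|e^{i\chi}-A|^2$ with $|A|<1$. By Eq.~\eqref{eq:psi}, this derivative also equals $\exp\int r\sin\psi\,dt$.

Fix a small $\eta>0$ and take the trajectory that lies at the stable locked phase when $\xi=\ell-\eta$. We split the integral into three parts.
\begin{itemize}
\item In $|\xi|<\ell-\eta$ the trajectory follows the locked phase as $V\to0$. The contribution is $-V^{-1}[\int_{-\ell+\eta}^{\ell-\eta}\sqrt{r^2-\nu^2}\,d\xi+o(1)]$.
\item The two edge layers $\big||\xi|-\ell\big|<\eta$ contribute at most $4\eta\,r(0)/V$.
\item For $|\xi|>\ell+\eta$, the quantity $D=\nu-r\cos\psi$ is bounded away from zero, and $r\sin\psi=\dot D/D-V(r'\cos\psi+r\theta'\sin\psi)/D$. This part is bounded uniformly in $V$.
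\end{itemize}
For small $\eta$ the total is below $-4c/V$ with some $c>0$. Hence $1-|A|^2\le4e^{-4c/V}$. At distances larger than $e^{-c/V}$ from $\chi^-=\arg A$, the derivative of the map is then $O(e^{-2c/V})$. This proves the proposition.

Thus random phases are converted into a twisted state. On the rear flank neighboring oscillators repeat the same motion with the delay $1/(\rho V)$. The twist is too fine to show up in the coarse-grained order parameter, but it distinguishes the two flanks microscopically.

\subsection{Balance of forces and the drag}

The rest of this section is a leading-order asymptotic calculation. We let $\tau\to0$, with $\omega$ and $b/\tau$ fixed inside the window \eqref{eq:win}, and take $\rho\gg\tau^{-3/2}$. We assume a steady motion with a mean profile close to the standing one.

In this limit the core is narrow, $n\to n_*$, and $p\to p_*$ on the flanks. Inside the core $p^2\simeq(1-n_*)(a-s)$. The balance \eqref{eq:bal} becomes
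\[
n_*(\mu_*-b)I=bJ+\frac{\pi d}{2\sqrt{1-n_*}},\qquad d=a-1=O(\tau).
\]
The slope $\gamma=|r'/r|$ at the edges of the core is therefore given by
\begin{equation}
\gamma^2=\frac{(1-n_*)d}{n_*}=\frac2\pi(1-n_*)^{3/2}I\,(\mu_*-c_*b),\qquad c_*=1+\frac J{n_*I}.
\label{eq:gam}
\end{equation}

The field equation is linear, so it also holds for the mean fields: $h''+\tau Vh'-(1-i\mu)h+z=0$. We multiply it by $h'^*$, take the real part, and integrate:
\begin{equation}
\tau V\int|h'|^2d\xi+\mu\int r^2\theta'\,d\xi+\text{Re}\int zh'^*\,d\xi=0 .
\label{eq:mom}
\end{equation}
Here $z=e^{i(\theta-\beta)}\,\overline{e^{i\psi}}$, and the bar denotes the average over the incoming phases. Every term vanishes by parity for the standing soliton.

Let $X=\overline{\cos\psi}$. Apart from $\int r'X\,d\xi$, each term linearized about the standing soliton contains a factor of order $\tau$. This factor is $\tau$, $\mu$, $\beta$, the stationary $\theta'$, or the integral of $\sin\psi$ over the core. Such terms are of order $\tau(V+1/\rho)$, up to logarithms, and are small compared with those kept below. The balance reduces to
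\begin{equation}
\int r'X\,d\xi=0 .
\label{eq:force}
\end{equation}

We first evaluate this integral at infinite density. The adiabatic value $X=(\nu-\Omega)/r$ depends on $r$ alone and contributes nothing. Since $r\cos\psi=\nu-\dot\psi$ to the accuracy needed,
\[
\int r'X\,d\xi=-V\int\frac{r'}r\big(\overline{\dot\psi}-\Omega\big)dt .
\]
So we have to count the turns that an oscillator gains or loses relative to $\int\Omega\,dt$.

The substitution $\tan(\psi/2)=-Y_\zeta/Y$, $d\zeta=(\nu+r)dt/2$, transforms Eq.~\eqref{eq:psi} into
\[
Y_{\zeta\zeta}+\frac{\nu-r}{\nu+r}Y=0 .
\]
Each zero of $Y$ is one turn of $\psi$. Away from the edges the WKB phase is $\frac12\int\Omega\,dt$, and no excess accumulates. The edges are simple turning points, which are well separated if $V\ll d$.

Near an edge we write the Airy functions as $\text{Ai}=R\sin\Theta$ and $\text{Bi}=R\cos\Theta$. Then $\Theta\to0$ on the locked side, and $2\Theta\simeq|\int\Omega\,dt|+\pi/2$ on the rotating side, with the integral taken from the edge~\cite{Olver}.
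\begin{itemize}
\item At capture, $Y\propto R\sin(\Theta+\Theta_0)$ with a uniformly distributed $\Theta_0$. The mean number of remaining zeros is $\Theta/\pi$. The oscillator gains the angle $\pi/2$ at a place where $r'/r=-\gamma$.
\item At release, only the solution that has grown across the core survives, so $Y\propto\text{Ai}$. The number of zeros is $\lfloor\Theta/\pi\rfloor$, which equals $\Theta/\pi-\frac12$ after averaging over the fast rotation. The oscillator loses the angle $\pi/2$ at a place where $r'/r=\gamma$.
\end{itemize}
The two contributions add up to the drag
\begin{equation}
\int r'X\,d\xi=\pi\gamma V .
\label{eq:drag}
\end{equation}
In the continuum, Eq.~\eqref{eq:force} thus admits no slow motion.

\subsection{Pull of the disordered flank}

At a finite density each oscillator creates the field $e^{i\vp_j}e^{-|x-x_j|}/(2\rho)$, to leading order in $\tau$, and so acts on itself. We now make the following closure: \textit{the phases ahead of the core are independent, and the phases behind it keep the order established at release.} This neglects dynamically generated pair correlations. In kinetic theory these also enter at order $1/\rho$~\cite{HBC}, so the closure is not controlled by a small parameter.

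Behind the core, the neighbors cancel the self-action. There
\[
e^{i\psi}=X+(1-X^2)\sum_{l\ge1}(-X)^{l-1}e^{il\vartheta},\qquad X^2=\frac{\nu-\Omega}{\nu+\Omega},
\]
where $X$ is averaged also over the fast rotation and $\vartheta$ rotates uniformly. The phase of the $l$-th harmonic changes by $q=l\Omega/(\rho V)$ from site to site. This harmonic enters the field with the factor
\[
\frac1{2\rho}\sum_je^{-|j|/\rho+iqj}=\frac{\sinh(1/\rho)}{2\rho\,[\cosh(1/\rho)-\cos q]}\simeq\frac1{4\rho^2\sin^2(q/2)} .
\]
The factor is negligible compared with $1/\rho$ unless $q$ is close to a multiple of $2\pi$. Such a resonance needs $l\Omega\ge2\pi\rho V$, and then $X^l\le e^{-l\Omega/\nu}\le e^{-2\pi\rho V/\nu}$. Resonant harmonics are therefore exponentially weak if $\rho V\gg1$.

Ahead of the core there is no cancellation. For independent phases, the mean field at an oscillator with a given $\psi$ is $r+(e^{i\psi}-X)/(2\rho)$, so
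\[
\dot\psi=\Big(\nu-\frac1{2\rho}\Big)-\Big(r-\frac X{2\rho}\Big)\cos\psi .
\]
For $\dot\psi=\nu-r\cos\psi$ the stationary distribution satisfies $r=2\nu X/(1+X^2)$. With the shifted coefficients this relation becomes
\[
r=\frac{2\nu X}{1+X^2}-\frac1{2\rho}\,\frac{X(1-X^2)}{1+X^2}.
\]
Disordered oscillators thus reach a given coherence in a weaker field than ordered ones.

On each flank $\int_0^\nu X\,dr=\nu-\int_0^1r\,dX$. The front flank, where $r'<0$, therefore adds a term $-F$ to the left-hand side of Eq.~\eqref{eq:force}, with
\begin{equation}
F=\frac1{2\rho}\int_0^1\frac{X(1-X^2)}{1+X^2}\,dX=\frac{2\ln2-1}{4\rho}.
\label{eq:pull}
\end{equation}
This force is directed toward the disordered side.

\subsection{Velocity of the soliton}

Equating the pull \eqref{eq:pull} to the drag \eqref{eq:drag} and using Eq.~\eqref{eq:gam}, we arrive at
\begin{equation}
V=\frac{2\ln2-1}{4\pi\gamma\rho}=\frac{v_*}{\rho\sqrt{\mu_*-c_*\tan\beta}},\qquad
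v_*=\frac{(2\ln2-1)^{1/4}}{4\sqrt{2\pi I}} .
\label{eq:V}
\end{equation}
By \eqref{eq:IJ}, $0.0357<v_*<0.0374$ and $1.080<c_*<1.096$. Since $\rho V\sim\tau^{-1/2}$, the conditions $\rho V\gg1$ and $V\ll d$ used above hold in the regime considered.

The simulations of Ref.~\cite{S} were performed at $\tau=0.5$, $\omega=0.25$, and $\alpha=1.71$. There $\mu_*=0.1789$ and $b=0.1401$, and Eq.~\eqref{eq:V} gives $0.21<\rho V<0.24$. The reported value is $0.17$. The interval reflects only our bounds on $I$ and $J$. It does not include the errors due to the closure or to the finite value of $\tau$.

The mechanism also accounts for three qualitative observations of Ref.~\cite{S}. The motion persists, because a moving soliton keeps producing the ordered flank that unbalances it. There are three states, with velocities $0$ and $\pm V$, because the pulls cancel when both flanks are disordered. Finally, no upper threshold in density appears, because the drag \eqref{eq:drag} vanishes with $V$ and any pull can balance it.

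\section{Conclusions}
\label{sec:con}

We have proved that a finite relaxation time of the coupling field allows chimera solitons on a stable asynchronous background, and that they are absent without it. For $0<\tau\le1/2$ and $\omega\ge0$ they exist from the stability border of the background up to $\tan\beta=\frac67\mu_*$, and they do not exist for $\tan\beta\ge\mu_*$. The frequency threshold \eqref{eq:thr} is exact and does not depend on $\tau$ in this range. The nonexistence statements refer to even single-humped profiles. We have not proved the stability of the soliton itself, for which the evidence remains the simulations of Ref.~\cite{S}.

For the motility, the ordering of the wake is proved for a prescribed field, the drag is derived asymptotically, and the pull is computed within a closure. Pair correlations, which include the common-noise effect suggested in Ref.~\cite{S}, can change the coefficient in Eq.~\eqref{eq:pull}, and we have not bounded them. The reversals of the motion are also not explained. Beyond the law $V\sim1/\rho$, Eq.~\eqref{eq:V} predicts that solitons with narrower cores move faster, with $\rho V\sim\tau^{-1/2}$ at fixed $\omega$ and $\beta/\tau$. This prediction offers a direct test of the proposed mechanism.

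\begin{thebibliography}{99}
\bibitem{KB} Y. Kuramoto and D. Battogtokh, Nonlinear Phenom. Complex Syst. \textbf{5}, 380 (2002).
\bibitem{AS} D. M. Abrams and S. H. Strogatz, Phys. Rev. Lett. \textbf{93}, 174102 (2004).
\bibitem{Om18} O. E. Omel'chenko, The mathematics behind chimera states, Nonlinearity \textbf{31}, R121 (2018).
\bibitem{SOP} L. A. Smirnov, G. V. Osipov, and A. Pikovsky, Chimera patterns in the Kuramoto--Battogtokh model, J. Phys. A \textbf{50}, 08LT01 (2017); arXiv:1605.01894.
\bibitem{S} L. A. Smirnov, M. I. Bolotov, D. I. Bolotov, G. V. Osipov, and A. Pikovsky, Finite-density-induced motility and turbulence of chimera solitons, arXiv:2111.13177.
\bibitem{B22} D. I. Bolotov \textit{et al.}, Synchronization regimes in an ensemble of phase oscillators coupled through a diffusion field, Radiophys. Quantum Electron. \textbf{64} (2022).
\bibitem{L23} C. R. Laing, Chimeras in phase oscillator networks locally coupled through an auxiliary field: Stability and bifurcations, Chaos \textbf{33}, 083141 (2023).
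\bibitem{OWM} O. E. Omel'chenko, M. Wolfrum, and Yu. L. Maistrenko, Chimera states as chaotic spatiotemporal patterns, Phys. Rev. E \textbf{81}, 065201(R) (2010).
\bibitem{SP} L. Smirnov and A. Pikovsky, Traveling chimeras in oscillator lattices with advective-diffusive coupling, arXiv:2209.00723.
\bibitem{MN} P. Mircheski and H. Nakao, Adjoint-based reduction approach for position and phase control of chimera states, arXiv:2611.37137.
\bibitem{OA} E. Ott and T. M. Antonsen, Chaos \textbf{18}, 037113 (2008).
\bibitem{L09} C. R. Laing, Physica D \textbf{238}, 1569 (2009).
\bibitem{vSH} W. van Saarloos and P. C. Hohenberg, Physica D \textbf{56}, 303 (1992).
\bibitem{MMS} S. A. Marvel, R. E. Mirollo, and S. H. Strogatz, Identical phase oscillators with global sinusoidal coupling evolve by M\"obius group action, Chaos \textbf{19}, 043104 (2009).
\bibitem{Olver} F. W. J. Olver, \textit{Asymptotics and Special Functions} (Academic Press, New York, 1974), Chap.~11.
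\bibitem{HBC} E. J. Hildebrand, M. A. Buice, and C. C. Chow, Kinetic theory of coupled oscillators, Phys. Rev. Lett. \textbf{98}, 054101 (2007).
\end{thebibliography}

\end{document}
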